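\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\st}{\preccurlyeq}
\newcommand{\sts}{\preccurlyeq^{*}}
\newcommand{\stp}{\preccurlyeq^{+}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oproblem}[theorem]{Open Problem}
\newtheorem{defprop}[theorem]{Definition/Proposition}
\newtheorem{claim}{Claim}[theorem]

\begin{document}

\begin{abstract}
Hyttinen and Paolini showed that the planes built by principal one-point extensions form an $\omega$-stable class which has an independence calculus and satisfies every $\mathrm{AEC}$ axiom except Smoothness. We prove this in every finite rank $n\geq 3$, answering their question on the Coherence Axiom. We also show that the independence calculus is non-forking in a complete, decidable and strictly stable first-order theory, whose models we describe. The larger class $(\K^n_+,\stp)$ is an $\mathrm{AEC}$ in every rank, and it is stable in $\kappa$ if and only if $\kappa^\omega=\kappa$.
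\end{abstract}

\title[Principal Geometries of Arbitrary Rank]{Beyond Planes: On the Model Theory of Principal Geometries of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Most of what is known about the model theory of geometric lattices concerns planes. The subject was opened by Hyttinen and Paolini \cite{HP}. They write $A\st B$ when $B$ is obtained from $A$ by a well-ordered sequence of principal one-point extensions, and they study the class $\K^n$ of geometries so obtained from the Boolean algebra on $n$ atoms. Their main result is that $(\K^3,\st)$ satisfies all the axioms of an abstract elementary class ($\mathrm{AEC}$) except Smoothness, is stable in every infinite cardinal, and has an independence calculus. Allowing ill-founded constructions, they also define classes $(\K^3_*,\sts)$ and $(\K^3_+,\stp)$, and prove that the second is a stable $\mathrm{AEC}$. They ask whether $\st$ is coherent for $n\geq 4$, conjecture that the theory of $\stp$ extends to all ranks, and ask for the first-order theory of the monster model of $\K^3_+$ \cite[Open Problem 5.19, Section 6, Open Problem 6.17]{HP}.

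Other generic planes were later built in \cite{P1,P2}. Ill-founded constructions were used to show that free projective planes \cite{HP2}, free generalized polygons \cite{AT}, and free Steiner systems and related structures \cite{PQ} have complete, strictly stable theories. These results concern systems of points and lines. In higher dimension the closest work is that of Evans \cite{Ev} and Mermelstein \cite{Me} on flat pregeometries, that is, on Mason's strict gammoids \cite{Ma}. Mermelstein's strong embeddings are coherent, but they are defined by rank inequalities and do not provide an order of construction.

Our main question is whether the results of \cite{HP} are special to planes, and the answer is no. For every $n\geq3$ the class $(\K^n,\st)$ satisfies all the $\mathrm{AEC}$ axioms other than Smoothness (Theorem \ref{almost}), it fails Smoothness (Theorem \ref{nonsmooth}), and it has an independence calculus and is stable in every infinite cardinal (Theorem \ref{calculus}). The difficulty is that for $n\geq 4$ a construction need not restrict to a construction of a strong subgeometry \cite[Example 5.18]{HP}. We show how to repair the restricted order, by moving points into the places left by the deleted ones (Theorem \ref{descent}).

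The same result implies that $(\K^n_+,\stp)$ is an $\mathrm{AEC}$ for every $n$, and that it equals $(\K^n_*,\sts)$ when $n=3$ (Theorem \ref{aec}). It is stable exactly in the cardinals $\kappa=\kappa^\omega$ (Theorem \ref{spectrum}), and $\K^n\neq\K^n_*$ (Theorem \ref{nonsmooth}). The last three points were left undecided in \cite{HP} even for planes.

Finally, we solve the first-order problem in every rank. All members of $\K^n_+$ with infinite lines have the same decidable theory $T_n$ (Theorem \ref{complete}). This theory is strictly stable, and between its models $\stp$ is elementary substructure (Theorem \ref{models}). In the monster model of $(\K^n,\st)$, Galois types are first-order types and the independence calculus is non-forking in $T_n$ (Theorem \ref{same}).

\section{Geometric Lattices}

Fix $n\geq 3$. A \emph{geometry} is a possibly infinite simple matroid of rank $n$, identified with its set of points. We write $r$ and $\cl$ for rank and closure; see \cite{Ox} for background. Subgeometries also have rank $n$, and $FG_n$ is the geometry with $n$ points. An \emph{$X$-flat} is a flat spanned by a subset of $X$. If $A\subseteq M$ are geometries, we identify the flats of $A$ with the $A$-flats of $M$.

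As a first-order structure, a geometry is its lattice of flats in the vocabulary $L=\{0,1,\vee,\wedge\}$. This is bi-interpretable with the set of points and its dependence relations. A subgeometry $A$ is an $L$-substructure when the $A$-flats are closed under intersection.

A point $p\notin X$ is \emph{free on} the $X$-flat $F$ \emph{over} $X$ if the $X$-flats containing $p$ are exactly those containing $F$. For each flat $F$ of $A$ with $r(F)\geq2$ there is a unique geometry $A\oplus_Fp$ in which $p$ is free on $F$ over $A$, the \emph{principal extension} \cite[Section 7.2]{Ox}. If $r(F)=n$ we call $p$ \emph{generic}. Given a linear order on $M-A$, we put $M_{<p}=A\cup\{q\mid q<p\}$ and $M_{\leq p}=M_{<p}\cup\{p\}$.

\begin{definition}[cf.\ {\cite[Definitions 5.2, 5.5, 6.13]{HP}}]
Let $A\subseteq M$ be geometries. A \emph{witness} for $M$ over $A$ is a linear order on $M-A$ such that:
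\begin{enumerate}[(W1)]
\item every $p\in M-A$ is free over $M_{<p}$ on some flat $F_p$;
\item every flat which is not an $A$-flat is, for some $p$, an $M_{\leq p}$-flat but not an $M_{<p}$-flat.
\end{enumerate}
We write $A\sts M$ if there is a witness, and $A\st M$ if there is a well-ordered one. We write $A\stp M$ if $A,M\sts N$ for some geometry $N$. The classes $\K^n$, $\K^n_*$, $\K^n_+$ consist of the $M$ such that, for some $E\cong FG_n$, we have $E\st M$, $E\sts M$, $E\stp M$ respectively.
\end{definition}

For well-orders (W2) is automatic. Witnesses can be concatenated. So $\st$ and $\sts$ are transitive, and each member of a continuous chain for either relation stands in that relation to the union. Being a witness is a first-order property of $(M,A,<)$, so ultraproducts preserve $\sts$ and $\stp$.

We will recognize witnesses by counting. For finite geometries, (B1) below is a form of the rank formula for strict gammoids \cite{Ma}.

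\begin{lemma}\label{boundary}
Let $A\subseteq M$ be geometries, let $<$ linearly order $M-A$, and choose a flat $F_p\ni p$ for each $p\in M-A$. Define the \emph{boundary} of a flat $G$ by
\[\partial G=\{p\in G-A\mid F_p\not\subseteq G\}.\]
Then $<$ is a witness with flats $F_p$ if and only if, for every flat $G$:
\begin{enumerate}[(B1)]
\item $|\partial G|=r(G)-r(G\cap A)$;
\item every $p\in G-A$ lies in $\cl\big((G\cap A)\cup(\partial G\cap M_{\leq p})\big)$.
\end{enumerate}
If (B1) holds for all flats, then $\partial G$ is a basis of $G$ over $G\cap A$. If $<$ is a well-order, (B2) may be replaced by the condition that each $F_p$ is an $M_{<p}$-flat.
\end{lemma}

\begin{proof}
Given a witness, we argue by induction on $r(G)$. If $G$ is an $A$-flat, then $\partial G=\emptyset$ by freeness. Otherwise take $t$ as in (W2) and let $G'=\cl(G\cap M_{<t})$, of rank $r(G)-1$. By freeness, $\partial G\subseteq M_{\leq t}$ and $\partial G'\subseteq M_{<t}$. For $p\leq t$ the flat $F_p$ is an $M_{<t}$-flat, so it lies in $G$ iff it lies in $G'$. As $t\in G-G'$, we get $\partial G=\partial G'\cup\{t\}$, and (B1) and (B2) follow.

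Assume (B1) and let $G'=\cl((G\cap A)\cup\partial G)$. Then $G'\cap A=G\cap A$ and $\partial G\subseteq\partial G'$, so $r(G')\geq r(G)$. Hence $\partial G$ is a basis of $G$ over $G\cap A$.

Assume also (B2). For $X$ of the form $A$, $M_{<p}$ or $M_{\leq p}$ we get
\begin{equation}\label{spanned}
G\text{ is an $X$-flat}\iff\partial G\subseteq X.
\end{equation}
This gives (W2). It also shows that every $M_{<p}$-flat containing $p$ contains $F_p$. By (B2) for $F_p$, one such flat is $\cl(F_p\cap M_{<p})$, which therefore equals $F_p$. This gives (W1). The last assertion follows by induction on $p$.
\end{proof}

Directly from the definition,
\begin{equation}\label{meet}
\partial(G\cap H)=(\partial G\cap H)\cup(G\cap\partial H).
\end{equation}
By \eqref{spanned} and \eqref{meet}, $\sts$ implies $L$-substructure, and hence so does $\stp$. The next construction is the proper amalgam of matroid theory \cite[Section 11.4]{Ox}. We write $[\varphi]\in\{0,1\}$ for the truth value of $\varphi$.

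\begin{defprop}\label{amalgam}
Let $A\sts M$, $A\subseteq N$ and $M\cap N=A$. There is a unique geometry $M\oplus_AN$ on $M\cup N$, the \emph{free amalgam}, which extends $M$ and $N$ and whose flats $K$ satisfy
\begin{equation}\label{free}
r(K)=r(K\cap M)+r(K\cap N)-r(K\cap A).
\end{equation}
Moreover:
\begin{enumerate}[i)]
\item every witness for $M$ over $A$ is one for $M\oplus_AN$ over $N$, with the same flats;
\item if $A\subseteq N_0\subseteq N$, then $M\oplus_AN=(M\oplus_AN_0)\oplus_{N_0}N$;
\item if in addition $N_0\st N$, then $M\oplus_AN_0\st M\oplus_AN$, and likewise for $\sts$ and $\stp$.
\end{enumerate}
\end{defprop}

\begin{proof}
By a \emph{pair} we mean $(G,H)$, with $G$ a flat of $M$, $H$ a flat of $N$ and $G\cap A\subseteq H$. Put $\eta(G,H)=|\partial G|+r(H)$. For finite $Z\subseteq M\cup N$ let $\rho(Z)$ be the least value of $\eta$ on pairs with $Z\subseteq G\cup H$. Note that this inclusion means $Z-N\subseteq G$ and $Z\cap N\subseteq H$.

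We show that $\rho$ is submodular. Given pairs $(G,H)$ and $(G',H')$, let
\[S=(G\cup G')\cap A,\qquad \Delta=\{p\in(G\cup G')-A\mid F_p\not\subseteq G,\ F_p\not\subseteq G'\}.\]
On $M-A$ the indicator function of $\partial G$ is $[p\in G]-[F_p\subseteq G]$, so $|\Delta|=|\partial G|+|\partial G'|-|\partial(G\cap G')|$. By (B2) and induction along the finite set $\partial G\cup\partial G'$, the set $S\cup\Delta$ spans $G''=G\vee G'$. Let $H''$ be the flat of $N$ spanned by $H\cup H'\cup(G''\cap A)$. Then $r(H'')\leq r(H\cup H')+r(G''\cap A)-r(S)$, and so
\[\eta(G'',H'')\leq|\Delta|+r(H\cup H')\leq\eta(G,H)+\eta(G',H')-\eta(G\cap G',H\cap H').\]
Submodularity follows.

Clearly $\rho$ is monotone, is at most $n$, and agrees with $r$ on $N$. It agrees with $r$ on $M$, because $r(G\cup(H\cap A))\leq\eta(G,H)$, and $\eta(G,H)=r(G)$ when $H$ is spanned by $G\cap A$. If $p\in M-A$ and $q\in N-A$, a pair of value $1$ covering both would have $H=\{q\}$ and $G\cap A=\partial G=\emptyset$, which is impossible. So $\rho$ defines a geometry extending $M$ and $N$.

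Let $K$ be a flat, $G=K\cap M$ and $H=K\cap N$. Let $Z$ be the union of bases of $G$ and $H$, and let $(G',H')$ attain $\rho(Z)$. Then $G'\cup H'\subseteq K$. Hence $H'=H$, and $G'\cup(G\cap A)$ spans $G$, so $|\partial G|\leq|\partial G'|$. Thus $r(K)=\eta(G,H)$, which is \eqref{free}. Any common extension of $M$ and $N$ has rank function at most $\rho$, and \eqref{free} gives the reverse inequality. This proves uniqueness.

For i), the boundary of $K$ is $\partial(K\cap M)$, so \eqref{free} gives (B1), and (B2) is inherited. For ii), the right-hand side satisfies \eqref{free}. Since \eqref{free} is symmetric, i) and ii) give iii) for $\st$ and $\sts$. For $\stp$, apply this to a common $\sts$-extension of $N_0$ and $N$.
\end{proof}

When forming amalgams we pass to disjoint copies without comment.

\begin{definition}
Fix a witness for $M$ over $A$. A subgeometry $X\subseteq M$ is \emph{closed} if, for every flat $G$, the set $G\cap X$ is spanned by $G\cap X\cap(A\cup\partial G)$.
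\end{definition}

Subgeometries of $A$, the sets $M_{\leq p}$, and unions of closed sets are closed.

\begin{lemma}\label{closed}
Fix a witness for $M$ over $A$.
\begin{enumerate}[i)]
\item If $X$ is closed, then the induced orders witness $A\cap X\sts X$ and $A\cup X\sts M$, with the same flats, and $A\cup X=X\oplus_{A\cap X}A$.
\item Suppose that $F_p$ is an $X$-flat for all $p\in X-A$, and that the condition in the definition holds for $X$-flats. Then $X$ is closed. In particular, elementary substructures of $(M,A,<)$ are closed.
\item If the witness is a well-order, every finite set lies in a finite closed set.
\end{enumerate}
\end{lemma}

\begin{proof}
i) As $X$ and $A\cup X$ are closed, every flat $G$ satisfies
\begin{equation}\label{count}
r(G\cap X)-r(G\cap X\cap A)=|\partial G\cap X|=r(G\cap(A\cup X))-r(G\cap A).
\end{equation}
Taking $G=M$ shows that $A\cap X$ has rank $n$. For $p\in X-A$ we have $\partial F_p\subseteq M_{<p}$, so $p\in\cl(F_p\cap X\cap M_{<p})$, and by freeness $F_p$ is an $X$-flat. If $G$ is an $X$-flat, then \eqref{count} and (B1) give $\partial G\subseteq X$ and $r(G\cap A)=r(G\cap X\cap A)$. So (B1) and (B2) pass to $X$ over $A\cap X$. The second equality in \eqref{count} gives (B1) for $M$ over $A\cup X$, where the boundary is $\partial G-X$, and (B2) is inherited. The two equalities together give \eqref{free}.

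ii) For a flat $G$ and $G'=\cl(G\cap X)$ we have $G'\cap X=G\cap X$ and $\partial G'\cap X=\partial G\cap X$.

iii) Choose bases $D_p\subseteq M_{<p}$ of the flats $F_p$. Add a basis of $A$ to the given set and close under $p\mapsto D_p$. The result is finite by K\"onig's Lemma, and closed by induction along $<$.
\end{proof}

Call a geometry \emph{open} if it is a $\stp$-subgeometry of a member of $\K^n_*$. It is then also a $\sts$-subgeometry of a member of $\K^n_*$. Members of $\K^n_+$ are open.

\begin{lemma}\label{plus}
\begin{enumerate}[i)]
\item If $A,B\stp C$, then $A,B,C\sts D$ for some $D$. So if also $A\subseteq B$, then $A\stp B$.
\item The relation $\stp$ is transitive. If $A\stp B_1,B_2$ and $B_1\cap B_2=A$, then $B_1,B_2\sts D$ for some $D$.
\item Every $\stp$-extension of an open geometry is open.
\item Let $M^U$ be an ultrapower of $M$. If $M\in\K^n_*$, then $M\sts M^U$. If $M$ is open, then $M\stp M^U$.
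\end{enumerate}
\end{lemma}

\begin{proof}
In each assertion of i) and ii) we are given two instances of $\stp$ with a term in common. Freely amalgamate the two witnessing geometries over that term. Item iii) follows from ii). If $FG_n\sts M$, then $M$ is closed in $M^U$ over $FG_n$ by Lemma \ref{closed}, so $M\sts M^U$. If $M\sts C\in\K^n_*$, then $M\sts C\sts C^U$ and $M^U\sts C^U$.
\end{proof}

In particular, for members of $\K^n_+$ the geometry $N$ in the definition of $\stp$ can be taken in $\K^n_*$, as is required in \cite{HP}.

\section{Abstract Elementary Classes}

We use the terminology of \cite[Section 3]{HP}. An $\mathrm{AEC}$ is a class of structures with a partial order $\st$ refining substructure, both invariant under isomorphism, which has a L\"owenheim--Skolem number and satisfies the following.
\begin{enumerate}[(1)]
\item The union of a continuous $\st$-chain is in the class and $\st$-extends each term.
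\item (Smoothness) If each term of such a chain is $\st C$, then so is the union.
\item (Coherence) If $A,B\st C$ and $A$ is a substructure of $B$, then $A\st B$.
\end{enumerate}
For an \emph{almost} $\mathrm{AEC}$, Smoothness is not required. An almost $\mathrm{AEC}$ with amalgamation ($\mathrm{AP}$), joint embedding ($\mathrm{JEP}$) and arbitrarily large models ($\mathrm{ALM}$) has a universal and model homogeneous monster model $\mathfrak M$ \cite[Section 3]{HP}. Galois types over a small $A\st\mathfrak M$ are orbits of finite tuples under $\mathrm{Aut}(\mathfrak M/A)$.

\begin{definition}[{\cite[Definition 3.4]{HP}}]
An \emph{independence calculus} for such a class is an automorphism-invariant relation $a\ind AB$, for finite tuples $a$ and small $A\st B\st\mathfrak M$, with the following properties.
\begin{enumerate}[(a)]
\item Symmetry: if $b\ind AB$ and $a$ is in $B$, then $a\ind AC$ for some $C$ containing $b$.
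\item Monotonicity: if $a\ind AB$ and $A\st A'\st B'\st B$, then $a\ind{A'}B'$.
\item Local character: if $(A_i)_{i\leq\delta}$ is a continuous chain and $\delta$ is limit, then $a\ind{A_i}A_\delta$ for some $i<\delta$.
\item Existence and uniqueness: each Galois type over $A$ has exactly one extension to $B$ whose realizations satisfy $a\ind AB$.
\item Continuity: for a chain as in (c), if $a\ind{A_0}A_i$ for all $i<\delta$, then $a\ind{A_0}A_\delta$.
\end{enumerate}
\end{definition}

Transitivity follows from (b) and (d), and then (e) follows from (c).

\section{Descent of Witnesses}

The following theorem is the source of both Coherence and Smoothness. The alternating sum in its proof is of the kind found in Mason's $\alpha$-function and in Hrushovski's flatness condition (see \cite{Ev,Me}). Here we apply it to the traces of flats on the span of an initial segment.

\begin{theorem}\label{descent}
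Let $A,B\sts C$ and $A_0=A\cap B$. Suppose that
\begin{equation}\tag{D}
r(H\cap A)=r(H\cap A_0)\quad\text{for every $B$-flat }H.
\end{equation}
Then there is a geometry $B'$ with $B\st B'$ and $A_0\sts B'$. If $A\st C$, or if $B$ is finite, then $A_0\st B$. If $n=3$, then $A_0\sts B$.
\end{theorem}

\begin{proof}
By (D), $A_0$ has rank $n$. Fix a witness $<$ for $C$ over $A$, well-ordered if possible, with flats $F_t$ and boundary $\partial$. Let $\partial_B$ be the boundary for a witness over $B$. For $t\in C-A$, let $h(t)$ be the least $B$-flat containing $t$, and $f(t)$ the least $B$-flat containing $F_t$. Let $P=\{t\mid h(t)\subsetneq f(t)\}$. Then $B-A$ is the set of $t\in P$ with $r(h(t))=1$, and for every $B$-flat $H$,
\begin{equation}\label{hf}
\partial H=\{t\in P\mid h(t)\subseteq H,\ f(t)\not\subseteq H\}.
\end{equation}
Put
\[T_H=\{t\in P\mid h(t)=H\},\qquad S_H=\{t\in P\mid f(t)=H\}.\]
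Thus $T_H\subseteq\partial H$ and $S_H\subseteq H-\partial H$. In particular, $P$ is finite if $B$ is.

\begin{claim}\label{c1}
If $H$ is a $B$-flat and $\partial H\not\subseteq C_{\leq s}$, then $|S_H\cap C_{\leq s}|\leq|T_H\cap C_{\leq s}|$.
\end{claim}

\begin{proof}
Let $\Pi=\cl(H\cap C_{\leq s})$ and $H_0=\cl(\Pi\cap B)$. By (D) and \eqref{spanned},
\[H\cap A\subseteq H_0\subseteq\Pi\subsetneq H,\qquad \partial\Pi=\partial H\cap C_{\leq s}=\partial H\cap\Pi.\]
Let $K\subseteq H$ be a $B$-flat. Then $K\cap\partial\Pi\subseteq\partial K$ and $\partial_BK=\emptyset$. We compute $r(K\cap\Pi)$ from each of the two witnesses, using (B1) and \eqref{meet}, and obtain
\begin{equation}\label{twice}
r(K\cap H_0\cap A)+|\partial K\cap\Pi|=r(K\cap H_0\cap B)+|K\cap\partial_B\Pi|.
\end{equation}

Let $S\subseteq S_H\cap C_{\leq s}$ be finite. List the flats $h(t)$, for $t\in S\cup(\partial H-T_H)$, as $H_1,\dots,H_m$. All are proper subflats of $H$. For $J\subseteq\{0,\dots,m\}$ let $K_J=H\cap\bigcap_{j\in J}H_j$. For any set $Z$, the number
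\[\varepsilon(Z)=\sum_J(-1)^{|J|}[Z\subseteq K_J]\]
is $1$ if $Z$ lies in $H$ but in no $H_j$, and is $0$ otherwise. Sum \eqref{twice} over $K=K_J$ with signs $(-1)^{|J|}$. The rank terms cancel, as they do not depend on whether $0\in J$. By \eqref{hf} we are left with
\[\sum_{t\in P\cap\Pi}\big(\varepsilon(h(t))-\varepsilon(f(t))\big)=\sum_{u\in\partial_B\Pi}\varepsilon(\{u\})\geq0,\]
where only finitely many terms are non-zero.

Each $t\in S$ contributes $-1$ to the left side. If $t$ contributes $+1$, then $h(t)$ lies in $H$ and in no $H_j$, and so $f(t)\not\subseteq H$. Then $t\in\partial H\cap\Pi\subseteq C_{\leq s}$, and $t\in T_H$ by the choice of the $H_j$. Hence $|S|\leq|T_H\cap C_{\leq s}|$.
\end{proof}

\begin{claim}\label{c2}
If $P$ is well-ordered or $n=3$, then $|T_H|\leq|S_H|$ for every $B$-flat $H$ of rank at least $2$.
\end{claim}

\begin{proof}
If $r(H)=n$, then $T_H=\emptyset$. So we may assume that $P$ is well-ordered or that $r(H)=2$. Let $Y=\{t\in P\mid h(t)\subsetneq H\}$ and $Z=S_H\cup(\partial H-T_H)$. If $t\in Y-Z$, then $f(t)\subsetneq H$, which is impossible when $r(H)=2$. In general it gives $\partial f(t)\subseteq Y$, so by (B2) the point $t$ is spanned by $H\cap A$ and earlier elements of $Y$. In both cases we conclude that $Y\subseteq\cl((H\cap A)\cup Z)$. As $(H\cap B)-A\subseteq Y$, the set $(H\cap A)\cup Z$ spans $H$. So $|Z|\geq|\partial H|$.
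\end{proof}

We now match elements of $S_H$ with elements of $T_H$. Call $s\in S_H$ \emph{early} if $\partial H\not\subseteq C_{\leq s}$. By Claim \ref{c1} there are at most $|T_H|$ early elements, and the $j$-th of them lies above the $j$-th element of $T_H$. Match these. The other elements of $S_H$ lie above all of $\partial H$; match as many as possible with the remaining elements of $T_H$. Doing this for every $H$ gives a partial injection $\sigma$ from $P$ to $P$ such that
\begin{equation}\label{match}
\begin{gathered}
\sigma(s)<s\ \text{ and }\ h(\sigma(s))=f(s)\quad\text{for }s\in\mathrm{dom}(\sigma),\\
\partial f(s)\subseteq C_{<s}\quad\text{for }s\in P-\mathrm{dom}(\sigma).
\end{gathered}
\end{equation}
Let $Q=P-\mathrm{ran}(\sigma)$. Then $B-A\subseteq Q$, with equality under the hypothesis of Claim \ref{c2}. Since $\sigma$ increases the rank of $h$, the set $P$ is partitioned into finite maximal chains $q,\sigma(q),\dots,\sigma^k(q)=\bar q$, one for each $q\in Q$.

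Form a new geometry $B'$ on $B\cup Q$ by adding the elements $q\in Q-B$ to $B$ one at a time, each freely on $h(q)$. Thus $B\st B'$ and $B'-A_0=Q$. (We do not claim that $B'$ is a subgeometry of $C$.) Define
\[q<'u\iff\bar q<\bar u,\qquad F'_q=f(\bar q),\]
and let $\partial'$ be the resulting boundary. We check (B1) and (B2) for $B'$ over $A_0$. This proves all the assertions, because $<'$ is a well-order whenever $P$ is well-ordered.

Let $H$ be a $B$-flat. A point $q\in Q$ lies on $H$ in $B'$ iff $h(q)\subseteq H$. Along the chain of $q$ we have
\[h(q)\subsetneq f(q)=h(\sigma(q))\subsetneq\dots\subsetneq f(\bar q).\]
By \eqref{hf}, this chain meets $\partial H$ exactly once if $q\in\partial'H$, and otherwise not at all. So $|\partial'H|=|\partial H|=r(H)-r(H\cap A_0)$.

Now let $G$ be any flat of $B'$, and $H=\cl(G\cap B)$. The boundary of $G$ in the construction of $B'$ over $B$ is $G-H$. Hence $r(G)=r(H)+|G-H|$ and $\partial'G=\partial'H\cup(G-H)$. This proves (B1), and reduces (B2) to the case of $B$-flats.

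We prove (B2) for a $B$-flat $H$ by induction on $r(H)$. Let $q\in Q$ lie on $H$; we may assume $F'_q\subseteq H$. If $\partial H\subseteq C_{\leq\bar q}$, then $u\leq'q$ for all $u\in\partial'H$, because $\sigma$ is decreasing. We are then done, as $\partial'H$ spans $H$ over $H\cap A_0$.

Otherwise $\Pi=\cl(H\cap C_{\leq\bar q})$, computed in $C$, is a proper subflat of $H$, and so is the $B$-flat $K=\cl(\Pi\cap B)$. For $u\leq'q$, the $B$-flat $F'_u$ is a $C_{\leq\bar q}$-flat, by \eqref{match} and \eqref{spanned}. So $F'_u\subseteq H$ implies $F'_u\subseteq K$. It follows that $q$ lies on $K$, and that every $u\in\partial'K$ with $u\leq'q$ belongs to $\partial'H$. Now apply the induction hypothesis to $K$.
\end{proof}

Condition (D) holds trivially when $A\subseteq B$, and it does not depend on the ambient geometry. So Lemma \ref{plus} i) gives the following.

\begin{corollary}\label{desc+}
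If $A,B\stp C$ satisfy (D), then $A\cap B\stp B$. If $A\stp B$ and $B$ is finite, then $A\st B$. For $n=3$ the relations $\stp$ and $\sts$ coincide.
\end{corollary}

\section{Geometries Beyond $\mathrm{AEC}$s}

In this section we extend the main results of \cite{HP} to every rank.

\begin{theorem}\label{almost}
For every $n\geq3$, $(\K^n,\st)$ is an almost $\mathrm{AEC}$ with $\mathrm{AP}$, $\mathrm{JEP}$, $\mathrm{ALM}$ and L\"owenheim--Skolem number $\omega$.
\end{theorem}

\begin{proof}
Coherence is the case $A\subseteq B$ of Theorem \ref{descent}. Transitivity and the axiom on unions hold by concatenation. The L\"owenheim--Skolem property follows from Lemma \ref{closed}, applied over $FG_n$. Proposition \ref{amalgam} gives $\mathrm{AP}$, and amalgamation over $FG_n$ gives $\mathrm{JEP}$. For $\mathrm{ALM}$, add generic points.
\end{proof}

\begin{lemma}\label{triangle}
Let $X\sts N$ and let $x,y,z\in N$ be non-collinear. If each side of the triangle $xyz$ contains a point of $X-\{x,y,z\}$, then $x,y,z\in X$.
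\end{lemma}

\begin{proof}
Otherwise let $x$, say, be the last vertex outside $X$ in a witness. Both sides through $x$ are $N_{<x}$-flats, so both contain $F_x$. But $r(F_x)\geq2$.
\end{proof}

The following configuration is that of \cite[Theorem 5.15]{HP}, placed in rank $n$.

\begin{example}\label{W}
Let $W_0$ consist of $E\cong FG_n$ and a generic point $x_0$. To obtain $W_{i+1}$ from $W_i$, add generic points $y_i,z_i$, and then add $x_{i+1}$, $c_i$, $b_i$ freely on the respective lines
\[\lambda_i=x_i\vee y_i,\qquad\mu_i=y_i\vee z_i,\qquad\nu_i=z_i\vee x_{i+1}.\]
The sides of the triangle $x_{i+1}y_iz_i$ pass through $x_i$, $c_i$ and $b_i$. Let $V_k=E\cup\{b_i,c_i\mid i<k\}$, $V=\bigcup_kV_k$ and $W=\bigcup_kW_k$.

We can also construct $W_k$ backwards. First add the points of $V_k-E$ and $x_k$ generically. Then, for $i=k-1,\dots,0$, add $z_i$, $y_i$, $x_i$ on $\nu_i$, $\mu_i$, $\lambda_i$ respectively. Each of these lines is spanned by earlier points. We have only permuted the flats $F_p$, so $|\partial G|=|G-E|-|\{p\mid F_p\subseteq G\}|$ is unchanged. By Lemma \ref{boundary} this order is a witness. In particular $V$ is uniform, and $V_k\st W_k$.

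It follows that the order $\dots<x_2<z_1<y_1<x_1<z_0<y_0<x_0$ satisfies (W1) over $V$. It satisfies (W2) because every proper flat $G$ of $W$ is finite: if $G$ meets $W_{i+1}-W_i$, then so does its boundary in the original construction. Hence $V\sts W$.
\end{example}

\begin{theorem}\label{nonsmooth}
For every $n\geq3$, Smoothness fails for $(\K^n,\st)$, and $\K^n\neq\K^n_*$.
\end{theorem}

\begin{proof}
We have $V_k\st V_{k+1}$ and $V_k\st W$. In any witness for $W$ over $V$, Lemma \ref{triangle} applied to $W_{\leq x_i}$ gives $x_{i+1}<x_i$. So $V\not\st W$.

Let $N\in\K^n_*$ be the iterated free amalgam of $\omega_1$ copies of $W$ over $V$. If $N\in\K^n$, there is a countable $N_0\st N$ containing $V$. Some copy of $W$ meets $N_0$ only in $V$. Its points $x_i$ decrease in every witness over $N_0$, a contradiction.
\end{proof}

Let $\mathfrak M$ be the monster model of $(\K^n,\st)$. A tuple is \emph{in} $C$ if its entries are $C$-flats. As in \cite[Definition 5.20]{HP}, we write $a\ind AB$ if $a$ is in some $C$ such that $A\st C$ and $C\cup B=C\oplus_AB\st\mathfrak M$. With Coherence available, the argument of \cite[Theorem 5.22]{HP} goes through.

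\begin{theorem}\label{calculus}
For every $n\geq3$, $\downarrow$ is an independence calculus for $(\K^n,\st)$, and this class is stable in every infinite cardinal.
\end{theorem}

\begin{proof}
Invariance and symmetry are immediate. For monotonicity, replace $C$ by $C\oplus_AA'$ and use Proposition \ref{amalgam}.

Given $a$ and $B$, fix a well-ordered witness for $\mathfrak M$ over $B$, and a finite closed $X$ with $a$ in $X$. Choose a finite $A\st B$ in $\K^n$ containing $X\cap B$. Then $X\cup A$ is closed, and Lemma \ref{closed} gives $a\ind AB$. By Coherence and monotonicity, local character follows.

For existence, take $A\st C\st\mathfrak M$ with $a$ in $C$, and $\st$-embed $C\oplus_AB$ in $\mathfrak M$ over $B$. For uniqueness, let $C,C'$ witness $a\ind AB$ and $a'\ind AB$, and let $g(a')=a$ with $g\in\mathrm{Aut}(\mathfrak M/A)$. Choose a small $D\st\mathfrak M$ containing $C\cup g(C')$. By Coherence, $C,g(C')\st D$. By Proposition \ref{amalgam}, both $C\oplus_AB$ and $C'\oplus_AB$ then $\st$-embed over $B$ in $D\oplus_AB$, with $a$ and $a'$ having the same image. So their Galois types over $B$ agree.

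Thus a type over $B$ is determined by a finite $A\st B$ and a type over $A$. There are only countably many types over $A$, since every tuple is in a finite $C$ with $A\st C\st\mathfrak M$.
\end{proof}

\section{Smoothness in Every Rank}

We now turn to $\stp$. The use of an ultraproduct in the next lemma is suggested by \cite[Lemma 6.10]{HP}.

\begin{lemma}\label{smooth}
If $C$ is open and $(A_i)_{i<\delta}$ is an increasing chain with each $A_i\stp C$, then $\bigcup_iA_i\stp C$.
\end{lemma}

\begin{proof}
Let $U$ be an ultrafilter on $\delta$ containing the end segments, and let $A=\prod_iA_i/U$. Then $A,C\stp C^U$ and $A\cap C=\bigcup_iA_i$. For a $C$-flat $H$, both $r(H\cap A)$ and $r(H\cap\bigcup_iA_i)$ equal the eventual value of $r(H\cap A_i)$. So Corollary \ref{desc+} applies.
\end{proof}

\begin{theorem}\label{aec}
For every $n\geq3$, $(\K^n_+,\stp)$ is an $\mathrm{AEC}$ with $\mathrm{AP}$, $\mathrm{JEP}$, $\mathrm{ALM}$ and L\"owenheim--Skolem number $\omega$. Moreover $(\K^3_*,\sts)=(\K^3_+,\stp)$.
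\end{theorem}

\begin{proof}
Lemma \ref{plus} gives transitivity, Coherence and $\mathrm{AP}$, and then $\mathrm{JEP}$ and $\mathrm{ALM}$ follow as before. Smoothness is Lemma \ref{smooth}, and the last assertion is in Corollary \ref{desc+}.

Let $(A_i)_{i<\delta}$ be a continuous $\stp$-chain in $\K^n_+$ with union $A_\delta$, where $\delta$ is limit. We build a continuous $\sts$-chain $(C_i)_{i\leq\delta}$ in $\K^n_*$ with $A_i\stp C_i$ and $C_i\cap A_\delta=A_i$. We can start because $A_0$ is open. At successors we use Lemma \ref{plus} ii), and at limits Lemma \ref{smooth}. Then $A_i,A_\delta\stp C_\delta$. Hence $A_i\stp A_\delta$, and so $A_\delta\in\K^n_+$.

Finally, let $Z\subseteq M\in\K^n_+$, with $FG_n\cong E\subseteq M$ and $E,M\sts C$. Expand $C$ by $E$, $M$ and the two witnesses, and take an elementary substructure $X\supseteq Z\cup E$ of size at most $|Z|+\omega$. By Lemma \ref{closed}, $M\cap X\sts X\sts C$. Thus $E\stp M\cap X\stp M$.
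\end{proof}

\begin{theorem}\label{spectrum}
For $n\geq 3$ and infinite $\kappa$, $(\K^n_+,\stp)$ is stable in $\kappa$ if and only if $\kappa^\omega=\kappa$.
\end{theorem}

\begin{proof}
Let $|M|=\kappa$. A Galois type over $M$ is realized by a tuple $a$ in some $N$ with $M\sts N$. Take a countable closed $X$ with $a$ in $X$. Then $M\cup X=X\oplus_{M\cap X}M\sts N$. So the type is determined by $M\cap X$ and the isomorphism type of $(X,a)$ over $M\cap X$. This leaves at most $\kappa^\omega$ possibilities.

Conversely, let $M$ consist of $E$ and $\kappa$ generic points. For each countably infinite $I\subseteq M-E$, identify $E\cup I$ with the geometry $V$ of Example \ref{W}, and let $M_I=W\oplus_VM$. Then $M\sts M_I$. Since $M$ is uniform, (B1) shows that a line of $M_I$ with at least three points equals some $F_p$, and so is a $W$-flat. By \eqref{free} it meets $M$ inside $V$. Hence $I$ is the set of points of $M-E$ lying on such lines.

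Suppose that $x_0$ has the same Galois type over $M$ in $M_I$ and in $M_J$. By Lemma \ref{plus} i), the two geometries $\sts$-embed over $M$ in a common geometry, with the two points $x_0$ identified. By Lemma \ref{triangle} and induction on $i$, each image contains the points $x_i,y_i,z_i$ of the other. So the images coincide, and $I=J$. This gives $\kappa^\omega$ types over $M$.
\end{proof}

\section{The First-Order Theory}

Call a geometry \emph{thick} if all its lines are infinite. Every geometry has a thick $\st$-extension, so the monster models of $\K^n$ and $\K^n_+$ are thick. We write $\prec$ for elementary substructure. We first show that ill-founded constructions are limits of finite ones.

\begin{lemma}\label{approx}
Let $A\sts B$. There are geometries $B_Y$ with $A\st B_Y$ and $B_Y-A$ finite, and an ultrafilter $U$, such that $B\oplus_AA^U$ $\sts$-embeds over $A^U$ in $\prod_YB_Y/U$.
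\end{lemma}

\begin{proof}
Fix a witness and let $Y\subseteq B-A$ be finite. By \eqref{meet}, the family $\Lambda_Y$ of flats $G$ with $\partial G\subseteq Y$ is closed under intersection, and it contains $B$. For $p\in Y$ let $G_p$ be its least member containing $F_p$, and put $D_p=G_p\cap(A\cup Y)\cap B_{<p}$. By (B2), $p\in\cl(D_p)$. Build $B_Y$ on $A\cup Y$ by adding the points $p\in Y$ in order, each freely on the span of $D_p$. Write $r_Y$ and $\partial_Y$ for its rank and boundary.

If $K$ is a flat of $B_Y$, induction along $Y$ shows that $(K\cap A)\cup\partial_YK$ spans $K$ in $B$. Hence $r\leq r_Y$ on subsets of $A\cup Y$.

Let $G\in\Lambda_Y$ and $G_Y=G\cap(A\cup Y)$. Each $p\in(G\cap Y)-\partial G$ has $D_p\subseteq G_Y$. So $(G\cap A)\cup\partial G$ spans $G_Y$ in $B_Y$, and $r_Y(G_Y)\leq r(G)$. Since $r\leq r_Y$ and $G_Y$ spans $G$ in $B$, the set $G_Y$ is a flat of $B_Y$ of rank $r(G)$. Also $\partial_YG_Y\subseteq\partial G$, and equality holds by (B1).

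Let $U$ contain all the sets $\{Y\mid Y\supseteq Y_0\}$. Every flat of $B$ lies in $\Lambda_Y$ for all large $Y$. So $r_Y(Z)=r(Z)$ for finite $Z$ and large $Y$, and $B$ embeds diagonally in the ultraproduct, meeting $A^U$ in $A$. Each flat $G$ of $B$ keeps its boundary there. Each $p\in B-A$ keeps its flat $F_p$, because $D_p$ spans $(F_p)_Y$ for large $Y$. By Lemma \ref{closed}, $B$ is closed over $A^U$, and the conclusion follows.
\end{proof}

In the next proof a point free on an arbitrary flat is imitated by a long chain of points free on lines. Related devices are used for systems of points and lines in \cite{HP2,AT,PQ}.

\begin{proposition}\label{good}
Let $M$ be thick and open, and $M\stp N$. Then there is $M'$ with $M\prec M'$ and $N\stp M'$.
\end{proposition}

\begin{proof}
Call $N$ \emph{good} if such an $M'$ exists; note that $M'$ is again thick and open. An ultraproduct of good extensions of $M$ is good. If $M\stp N_0\stp N$ and $N$ is good, then so is $N_0$.

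We argue for all $M$ at once, which allows us to iterate one-point extensions. Indeed, if $M'$ shows that $N$ is good, then $N\oplus_Fp\stp M'\oplus_Fp$ by Proposition \ref{amalgam}. So $N\oplus_Fp$ is good over $M$ whenever $M'\oplus_Fp$ is good over $M'$.

\smallskip\noindent{\bf Case 1.} $N=M\oplus_\ell p$, for a line $\ell$. Let $M\sts C\in\K^n_*$ and let $U$ be a non-principal ultrafilter on $\omega$. As $\ell$ is infinite, it has a point $p\in M^U-M$, and $p\notin C$. In a witness for $C^U$ over $C$ we have $F_p\subseteq\ell$, so $F_p=\ell$ and $C\cup\{p\}$ is closed. Hence $M\oplus_\ell p\sts C\oplus_\ell p\sts C^U$. Since $M^U\sts C^U$, we get $M\oplus_\ell p\stp M^U$.

\smallskip\noindent{\bf Case 2.} $N=M\oplus_Fp$, for any $F$. Let $(b_i)_{i<\omega}$ run cyclically through a basis of $F$. To form $N_k$, put $q_k=b_k$ and, for $i=k-1,\dots,0$, add $q_i$ freely on $q_{i+1}\vee b_i$. By Case 1 each $N_k$ is good. So is $N^*=\prod_kN_k/U$, where $U$ is non-principal. In $N^*$ we obtain distinct points $q_i\in F-M^U$, for $i<\omega$. In the ultraproduct witness over $M^U$, the flat of $q_i$ is the line $\ell_i$ through $q_i$, $q_{i+1}$ and $b_i$. Let $X=M^U\cup\{q_i\mid i<\omega\}$.

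Let $G$ be a flat of $N^*$. If $F\subseteq G$, then $G\cap M^U$ spans all the $q_i$. Otherwise $G$ misses some $b_j$, so all maximal intervals of $\{i\mid q_i\in G\}$ are finite. Then $\partial G\cap X$ consists of the $q_i$ with $i$ last in such an interval. Together with $G\cap M^U$, these span the other $q_i\in G$. Thus $X$ is closed, and $M^U\sts X\sts N^*$.

Now order $X-M^U$ by $q_0<q_1<\cdots$, and assign $F$ to $q_0$ and $\ell_i$ to $q_{i+1}$. If $F\subseteq G$, the boundary of $G$ remains empty. Otherwise it now consists of the first points of the intervals, so its size is unchanged. By Lemma \ref{boundary} the new order is a witness. Hence
\[M\oplus_Fq_0\stp M^U\oplus_Fq_0\st X\sts N^*,\]
and $N$ is good.

\smallskip\noindent{\bf Case 3.} $N$ is arbitrary. Enlarging $N$, we may assume $M\sts N$. The geometries $N_Y$ given by Lemma \ref{approx} are good by Case 2, and $N\stp N\oplus_MM^U\sts\prod_YN_Y/U$.
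\end{proof}

\begin{theorem}\label{complete}
If $M\stp N$ are thick and open, then $M\prec N$. All thick open geometries of rank $n$ have the same complete theory $T_n$. It is decidable, and it is stable in every $\kappa=\kappa^\omega$.
\end{theorem}

\begin{proof}
Proposition \ref{good} gives a chain $M=M_0\stp N=M_1\stp M_2\stp\cdots$ with $M_i\prec M_{i+2}$. Its union is an elementary extension of both $M$ and $N$, so $M\prec N$. Any two open geometries $\stp$-embed in a common thick one, by amalgamation over $FG_n$ in $\K^n_*$. This gives completeness.

The structures $(M,E,<)$, where $M$ is thick and $<$ is a witness over $E\cong FG_n$, form a finitely axiomatized class. The theory $T_n$ is the set of $L$-consequences of these axioms, so it is recursively enumerable, and hence decidable. By compactness, every model of $T_n$ has an elementary extension $M\in\K^n_*$ of the same size. Every first-order type over $M$ is realized in an ultrapower, which is a $\sts$-extension of $M$. The Galois type of a realization determines its first-order type, since amalgams can be taken thick. Now apply Theorem \ref{spectrum}.
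\end{proof}

Let $\mathfrak C$ be a monster model of $T_n$. Algebraic closure is taken in the lattice, and a subgeometry $A$ is \emph{algebraically closed} if $\acl(A)$ consists of $A$-flats.

\begin{theorem}\label{models}
\begin{enumerate}[i)]
\item The models of $T_n$ are exactly the thick open geometries, and between them $\stp$ coincides with $\prec$.
\item A subgeometry $A$ of $M\models T_n$ satisfies $A\stp M$ iff it is algebraically closed. Isomorphisms between such subgeometries are elementary.
\item Galois types in $(\K^n_+,\stp)$ coincide with first-order types in $T_n$. The theory $T_n$ is stable in $\kappa$ iff $\kappa^\omega=\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $N_0\prec N_1$, with both in $\K^n_*$. Extend this to an elementary chain in which $N_{i+2}$ is, over $N_i$, an ultrapower of $N_i$. Then $N_i\sts N_{i+2}$, so both $N_0$ and $N_1$ are $\sts$-subgeometries of the union. Hence $N_0\stp N_1$.

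Now let $A\subseteq M\prec\mathfrak C$ be algebraically closed, and $M\prec B\in\K^n_*$. Take a conjugate $B'$ of $B$ over $A$ which is independent from $B$ over $A$. Then $B\cap B'=A$. By the first paragraph, $B,B'\stp C$ for some common elementary extension $C\in\K^n_*$.

We check (D) for $B'$ and $B$. Let $H$ be a $B$-flat and $x\in H\cap B'$ a point. Let $\mathfrak q(v)$ be the global non-forking extension of $\tp(x/B)$, and let $K$ be the least flat with $(v\leq K)\in\mathfrak q$. Since $\mathfrak q$ does not fork over $A$, we have $K\in\acl(A)$. So $K$ is an $A$-flat with $x\in K\subseteq H$, and $x\in\cl(H\cap A)$.

By Corollary \ref{desc+}, $A\stp B$. The case $A=M$ gives $M\stp B$. So $M$ is open, and $A\stp M$ by Lemma \ref{plus}. Together with Theorem \ref{complete}, this proves i) and one direction of ii).

Conversely, let $A,M\sts C$, where we may take $C$ thick, so that $M\prec C$. Freely amalgamate $\omega$ copies of $C$ over $A$, and pass to a thick $\st$-extension. Every copy is elementary in it. By \eqref{free}, a flat of $C$ which is not an $A$-flat has pairwise distinct copies, so it is not algebraic over $A$. For the last assertion of ii), amalgamate the two models along the isomorphism, pass to a thick extension, and use Theorem \ref{complete}.

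By i), a thick $\stp$-amalgam of models is the same as an elementary amalgam. This identifies the two notions of type, and the stability spectrum follows from Theorems \ref{spectrum} and \ref{complete}.
\end{proof}

\begin{proposition}\label{forking}
Let $B,C\stp\mathfrak C$ be small, $A\subseteq B$ and $A\sts C$. Then $\tp(C/A)$ is stationary, and $\tp(C/B)$ does not fork over $A$ iff $C\cup B=C\oplus_AB\stp\mathfrak C$. If $C-A$ is finite and all the flats $F_p$ belong to a set $\Lambda$ of $A$-flats, then $\tp(C-A/A)$ does not fork over $\Lambda$.
\end{proposition}

\begin{proof}
Let $N\prec\mathfrak C$ be a saturated model containing $B$, with $|N|>|B|+|C|+\omega$. By Theorem \ref{models} there is a copy $C'$ of $C$ over $A$ with $C'\cup N=C'\oplus_AN\stp\mathfrak C$. By Proposition \ref{amalgam}, both $C'$ and $C'\oplus_AB$ are $\stp\mathfrak C$. In particular $\tp(C'/A)=\tp(C/A)$.

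An automorphism of $N$ over $A$ extends, by the identity on $C'-A$, to an automorphism of $C'\oplus_AN$, and this map is elementary. So $\tp(C'/N)$ is invariant over $A$. By stability it is the unique non-forking extension of $\tp(C/A)$ to $N$. Hence $\tp(C/B)$ does not fork over $A$ iff it equals $\tp(C'/B)$. By Theorem \ref{models} ii), this is the stated condition.

For the last assertion, every automorphism of $N$ fixing the flats in $\Lambda$ extends in the same way. So $\tp(C'-A/N)$ is invariant over $\Lambda$.
\end{proof}

We return to the class with which we started. Its monster model $\mathfrak M$ is thick and open, so we may assume $\mathfrak M\prec\mathfrak C$.

\begin{theorem}\label{same}
Let $A\st B\st\mathfrak M$ be small members of $\K^n$. Two finite tuples in $\mathfrak M$ have the same Galois type over $A$ iff they have the same first-order type over $A$. Moreover, $a\ind AB$ iff $\tp(a/B)$ does not fork over $A$ in $T_n$.
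\end{theorem}

\begin{proof}
Equal Galois types clearly give equal first-order types. Suppose that $\tp(a/A)=\tp(a'/A)$. By the proof of Theorem \ref{calculus}, $aa'\ind{A_0}A$ for some finite $A_0$. So by uniqueness we may assume that $A$ is finite.

Take a finite $C$ with $A\st C\st\mathfrak M$ and with $a,a'$ in $C$. By Theorem \ref{models}, $\Lambda=\acl(Aa)$ is a finite lattice of $C$-flats. Add to $C$, freely on each member of $\Lambda$ of rank at least $2$, $n$ new points. Let $Z$ consist of the new points and the points which are members of $\Lambda$. We may assume $C\cup Z\st\mathfrak M$. Every member of $\Lambda$ is a $Z$-flat. Define $Z'$ from $a'$ in the same way.

If $G\in\Lambda$, $p$ is a new point and $Y$ is a set of earlier new points, then
\[r(G\cup Y\cup\{p\})=\min\{r(G\cup Y)+1,\ r((G\vee F_p)\cup Y)\}.\]
So the geometry $Z$ depends only on the lattice $\Lambda$ and its rank function. Hence there is an isomorphism $Z\to Z'$ over $A$ sending $a$ to $a'$.

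\begin{claim}
$Z$ is algebraically closed.
\end{claim}

\begin{proof}
Independence here means non-forking in $\mathfrak C$. By Proposition \ref{forking}, $Z$ is independent from $C$ over $\Lambda$. Let $C'$ be a conjugate of $C$ over $Z$, independent from $C$ over $Z$. Then $C$, $C'$ and $Z$ are jointly independent over $\Lambda$. Choose a model $N\supseteq C\cup C'$ independent from $Z$ over $\Lambda$. By Proposition \ref{forking},
\[N\cup Z=(C\cup Z)\oplus_CN=(C'\cup Z)\oplus_{C'}N.\]
Let $G\in\acl(Z)$. Then $G$ is both a $(C\cup Z)$-flat and a $(C'\cup Z)$-flat. By \eqref{free}, $G_0=\cl(G\cap N)$ is both a $C$-flat and a $C'$-flat, so $G_0\in\Lambda$. As $G$ is spanned by $G_0$ and $G\cap Z$, it is a $Z$-flat.
\end{proof}

By Theorem \ref{models} and Lemma \ref{plus}, $A\stp Z\stp C\cup Z$. These geometries are finite, so $A\st Z\st C\cup Z\st\mathfrak M$ by Corollary \ref{desc+}. The same holds for $Z'$. So the isomorphism $Z\to Z'$ extends to an automorphism of $\mathfrak M$, which proves the first assertion.

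If $a\ind AB$, then $\tp(a/B)$ does not fork over $A$, by Proposition \ref{forking}. Conversely, suppose that it does not fork. Choose $a'\ind AB$ with the same Galois type as $a$ over $A$. By stationarity $\tp(a/B)=\tp(a'/B)$. So $a$ and $a'$ have the same Galois type over $B$, and $a\ind AB$.
\end{proof}

For $n\geq4$, Theorem \ref{descent} may add points to $B$ when the witness is ill-founded. For this reason our argument does not decide the following question about the auxiliary relation $\sts$.

\begin{oproblem}
Is $(\K^n_*,\sts)$ an $\mathrm{AEC}$ for $n\geq4$?
\end{oproblem}

\end{document}
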